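\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\centerline{\Large\bf Free Energy of a Particle in an Isotropic Random Potential:}
\centerline{\Large\bf accuracy of the replica solution, uniformly in the disorder.}
\vskip 0.5cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a classical particle confined to an $N$-dimensional ball, with or without a parabolic well, in a Gaussian potential with isotropic increments. The replica expression for its free energy is known to be exact when $N\to\infty$ at fixed covariance, radius and temperature. We prove that in finite dimension it gives the disorder contribution to the free energy with a \emph{relative} error at most $C\ln N/\sqrt N$, where $C$ is an absolute constant. The covariance, the radius, the curvature of the well and the temperature are arbitrary and may depend on $N$. In particular, the potential may be rough or have any number of length scales. At zero temperature the result determines the expected maximum of any such field over a ball up to a factor tending to one, where chaining determines it up to a constant factor. The proof compares the system with a model that is marginally stable at every scale, and estimates the error one scale at a time.
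\end{abstract}

\section{Introduction}

This paper concerns the thermodynamics of one classical particle moving in a Gaussian random landscape inside a spherical box of large but finite dimension $N$. The model is among the simplest to have a glassy phase. M\'ezard and Parisi \cite{MP} and Engel \cite{Engel} treated it by the Gaussian Variational Ansatz. Fyodorov and Sommers \cite{FS} then used rotational invariance to derive the replica free energy for any radius of the box. They found that it has the form known for spherical spin glasses \cite{CS}, and obtained the phase diagram for short-ranged, long-ranged and logarithmic correlations. They also pointed out that the variational method had no mathematical justification in finite dimension.

The limit $N\to\infty$ has since been put on a rigorous basis. The spherical model was solved by Talagrand \cite{Tal} and Chen \cite{Chen}, and its zero temperature limit by Chen and Sen \cite{ChenSen} and Jagannath and Tobasco \cite{JT0}. Klimovsky \cite{Kli} applied spin glass methods to fields with isotropic increments, and Ben Arous and Kivimae \cite{BK} proved the replica formula for elastic manifolds with smooth correlations. In these theorems the covariance is fixed and no rate is given. For the Sherrington--Kirkpatrick model, Aronow and Lopatto \cite{AL} recently bounded the error in the free energy per spin by $CN^{-1/2}$ at all temperatures, and by a multiple of $N^{-2/3}$ at each temperature below the critical one.

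For a particle in a random potential, an estimate at fixed covariance leaves out much of the problem. The box may be exponentially larger than the correlation length. The potential may be non-differentiable, or may contain many more than $N$ length scales, as in the landscapes of Fyodorov and Bouchaud \cite{FB}. The theory that covers all these cases at once is chaining \cite{Dudley,Fernique,TalMM}, and it gives the depth of the landscape only up to a constant factor.

We show that the replica formula has the same generality, with the correct constant. Its relative error is bounded by a quantity that depends on $N$ alone and tends to zero; see Eq.(\ref{main}). Thus the limit of large dimension can be taken together with any limit of large volume, low temperature, or weak or strong disorder. For large $N$ the conclusion also holds for isotropic fields that exist only in the given dimension, such as monochromatic random waves.

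Our argument builds on that of \cite{AL}. From there we take the idea of minimising Guerra's interpolating functional \cite{Guerra} at finite $N$, the resulting stability condition, and the Brascamp--Lieb estimate for averages over quantiles. Applied directly, this scheme weights the error by the second derivative of the covariance, which gives no bound uniform in the potential. Two further steps remove this obstacle. First, we build the auxiliary field from the solution of the dual variational problem, and not from the covariance. The duality itself is due to Jagannath and Tobasco \cite{JT}, and the optimality conditions also guide the lower bound of Huang and Sellke \cite{HS}. The dual solution describes a model which is marginally stable on every scale. Second, we estimate the error separately at each length scale, using averages that may extend over arbitrarily many other scales. These errors add up to a small multiple of the free energy itself. We do not claim that the exponent $1/2$ is optimal.

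\section{Definition of the model and the uniform estimate for its free energy.}

Let $V$ be a centred Gaussian field on $\mathbb R^N$, taken in a measurable version, with
\begin{equation}\label{D}
\E\,[V(x)-V(y)]^2=2N\,D\Big(\frac{|x-y|^2}{2N}\Big).
\end{equation}
In the notation of \cite{FS}, $D=f(0)-f$. A centred random constant does not affect the mean free energy, so we set $V(0)=0$. A continuous $D$ defines such a field in every dimension exactly when \cite{Yaglom}
\begin{equation}\label{adm}
D(r)=cr+\int_0^\infty(1-e^{-zr})\,\nu(dz),\qquad c\ge0,\quad \int\min(1,z)\,\nu(dz)<\infty ,
\end{equation}
for a positive measure $\nu$. We call these functions \emph{admissible}, and exclude $D\equiv0$. They are increasing and concave, with $D(0)=0$. The three standard types of disorder are $1-e^{-r}$, $g^2r^H$ with $0<H<1$, and $g^2\ln(1+r/a^2)$.

At temperature $T=1/\beta$ the free energy is
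\[
F_N=-T\ln\int_{|x|^2\le NR^2}e^{-\beta[\mu|x|^2/2+V(x)]}\,dx .
\]
Here $\mu\ge0$ and $0<R\le\infty$, with $\mu>0$ if $R=\infty$. Let $F_N^0$ be its value for $V=0$, and let $\gamma$ be the corresponding Gibbs measure. The contribution of the disorder is
\begin{equation}\label{phi}
\varphi_N=\frac{F_N^0-\E F_N}{NT}=\frac1N\,\E\ln\int e^{-\beta V}d\gamma\ \ge0 .
\end{equation}

It is convenient to write the replica solution in terms of distances. For a probability measure $\alpha$ with compact support in $(0,q_d]$, put
\begin{equation}\label{lambda}
\lambda(s)=\int\min(s,r)\,\alpha(dr).
\end{equation}
The function $\lambda(s)$ is non-decreasing, while $\lambda(s)/s$ is non-increasing and equals $1$ up to the lowest point of the support. Define
\begin{equation}\label{P}
P(q_d)=\inf_\alpha\ \frac12\left[\beta^2\int D\,d\alpha+\int_0^{q_d}\Big(\frac1{\lambda(s)}-\frac1s\Big)ds\right].
\end{equation}
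If the Parisi function at overlap $q$ is taken to be $\alpha([q_d-q,q_d])$, the free energy of \cite{FS} reads
\[
F_\infty=\min_{q_d\le R^2}\Big[\frac{\mu q_d}2-\frac T2\ln(2\pi e\,q_d)-TP(q_d)\Big].
\]
Subtracting this from its value without disorder and dividing by $T$, we obtain the replica prediction for $\varphi_N$:
\begin{equation}\label{Pi}
\Pi=\sup_{q_d\le R^2}\,[P(q_d)-I(q_d)] .
\end{equation}
Here $q_T=T/\mu\in(0,\infty]$, and $I(q)=\frac12[q/q_T-1-\ln(q/q_T)]$ for $q>q_T$, while $I(q)=0$ otherwise.

\medskip\noindent{\bf Theorem.} {\it There is an absolute constant $C$ such that, for all $N\ge2$, all admissible $D$, and all $T$, $\mu$ and $R$ as above,}
\begin{equation}\label{main}
(1-\varepsilon_N)\,\Pi\ \le\ \varphi_N\ \le\ \Pi,\qquad \varepsilon_N=\frac{C\ln N}{\sqrt N}.
\end{equation}

Below, $C$ is always absolute, and its value may change from line to line, also inside $\varepsilon_N$. Since $\varphi_N\ge0$, we may assume that $\varepsilon_N<1$.

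We use two known facts. The first is the Gaussian interpolation formula. Let $X_0,X_1$ be independent centred Gaussian fields with bounded continuous covariances, and set $d_i(x,y)=\E[X_i(x)-X_i(y)]^2$. For any probability measure $\varrho$,
\begin{equation}\label{comp}
\E\ln\int e^{X_1}d\varrho-\E\ln\int e^{X_0}d\varrho=\frac14\int_0^1\E\langle d_1-d_0\rangle_t\,dt ,
\end{equation}
where $\langle\cdot\rangle_t$ averages over two replicas with Gibbs weight $\exp(\sqrt tX_1+\sqrt{1-t}X_0)$.

The second concerns the quantity $\varphi_N^S(q_d)$, defined by Eq.(\ref{phi}) with $\gamma$ replaced by the uniform measure on the sphere $|x|^2=Nq_d$. By Eq.(\ref{adm}),
\begin{equation}\label{series}
\beta^2[D(q_d)-D(q_d(1-Q))]=\sum_{p\ge1}c_pQ^p,\qquad c_p\ge0,\quad\sum_pc_p=\beta^2D(q_d),
\end{equation}
for $|Q|\le1$. On the sphere the field therefore has the increments of a mixed $p$-spin model, as observed in \cite{Kli}. For a finite mixture, the theorem of \cite{Tal,Chen} states that the limiting free energy is the Crisanti--Sommers infimum, which is Eq.(\ref{P}). Truncating Eq.(\ref{series}) at order $n$ changes both $\varphi_N^S$ and $P$ by at most $\sum_{p>n}c_p$. Hence, for fixed parameters,
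\begin{equation}\label{limit}
\lim_{N\to\infty}\varphi_N^S(q_d)=P(q_d).
\end{equation}
This is needed only for the upper bound in Eq.(\ref{main}).

\section{Free energy on a sphere: comparison with a marginally stable model.}

In this section we prove that
\begin{equation}\label{sphere}
\varphi_N^S(q_d)\ge(1-\varepsilon_N)P(q_d).
\end{equation}
Replacing $D(r)$ by the admissible function $\beta^2D(q_dr)$, we may take $\beta=q_d=1$. We write $\sigma$ for the uniform probability measure on $|x|^2=N$. For two points of this sphere, put $Q=x\cdot x'/N$ and $\rho=1-Q=|x-x'|^2/2N$.

\subsection{Dual form of the variational problem.}

Fix $0<b\le e^{-D(1)}$. By compactness, the functional in Eq.(\ref{P}) has a minimiser $\alpha$ among measures on $[b,1]$. Let $\lambda$ be given by Eq.(\ref{lambda}), and put
\[
\Psi_b(r)=\int_b^1\frac{\min(r,s)}{\lambda(s)^2}\,ds .
\]
Varying $\alpha$ towards a point mass shows that, for some constant $c$, we have $D\ge\Psi_b-c$ on $[b,1]$, with equality on the support of $\alpha$. Integration against $\alpha$ gives
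\[
c=\int_b^1\frac{ds}{\lambda(s)}-\int D\,d\alpha\ \ge\ \ln\frac1b-D(1)\ \ge0 .
\]
Let $r_1$ be the lowest point of the support. Then $D'(r_1)\ge\Psi_b'(r_1)$. This follows from the contact condition if $r_1<1$, and from $\Psi_b'(1)=0$ if $r_1=1$. Concavity gives $D(r_1)\ge r_1D'(r_1)$, so
\[
c\le\Psi_b(r_1)-r_1\Psi_b'(r_1)=\ln(r_1/b).
\]
Thus $r_0=be^c$ lies in $[b,r_1]$, and $\lambda(s)=s$ for $s\le r_0$. Define
\begin{equation}\label{Psi}
\Psi(r)=\int_{r_0}^1\frac{\min(r,s)}{\lambda(s)^2}\,ds,\qquad \Lambda=\int_{r_0}^1\frac{ds}{\lambda(s)} .
\end{equation}
On $[r_0,1]$ we have $\Psi=\Psi_b-c\le D$. On $[0,r_0]$ the function $\Psi$ is linear and vanishes at $0$, and on $[1,\infty)$ it is constant. Since $D$ is concave and increasing,
\begin{equation}\label{minor}
\Psi(r)\le D(r)\quad\mbox{for all } r\ge0 .
\end{equation}
Moreover $\ln(1/r_0)\le\Lambda=\int\Psi\,d\alpha=\int D\,d\alpha\le D(1)$. So $\alpha$ is supported in $[e^{-D(1)},1]$, whatever $b$ was chosen, and it attains the infimum in Eq.(\ref{P}). Consequently
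\begin{equation}\label{dual}
P=\Lambda-\tfrac12\ln(1/r_0),\qquad \Lambda\le2P,\qquad P\ge\tfrac14\min(1,D(1)).
\end{equation}
The last inequality combines $P\ge\frac12\ln(1/r_0)$ with $P\ge\frac12\int D\,d\alpha\ge\frac12r_0D(1)$.

On $(r_0,1)$ we have $-\lambda^2\Psi''=1$, which is the condition of marginal replicon stability. We continue the curvature below $r_0$ by setting
\begin{equation}\label{k}
\bar\lambda(r)=\lambda(\max(r,r_0)),\qquad k(q)=\bar\lambda(1-q)^{-2},\qquad
\tilde\Psi(r)=\Psi(r)-\frac{(r_0-r)_+^2}{2r_0^2}.
\end{equation}
Then $\tilde\Psi\le\Psi$, $\tilde\Psi''(r)=-k(1-r)$, $\tilde\Psi'(1)=0$ and $\tilde\Psi(0)=-\frac12$.

\subsection{The interpolating functional and its stability condition.}

Truncate Eq.(\ref{series}) to $\xi(Q)=\sum_{p\le n}c_pQ^p$. The corresponding field is $X(x)=J\cdot\Phi(x)$, where $J$ is a finite-dimensional standard Gaussian vector and $\Phi(x)\cdot\Phi(x')=N\xi(Q)$. Its structure function $D_n(\rho)=\xi(1)-\xi(1-\rho)$ satisfies $\delta_n=\sup_{[0,2]}|D_n-D|\to0$.

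Let $t\in[0,1]$ and $\eta=1-t$. For a probability measure $\zeta$ on $[0,1]$, write $\zeta(q)=\zeta([0,q])$ and solve, for $h\in\mathbb R^N$,
\begin{equation}\label{PDE}
\partial_qU+\frac{\eta k(q)}2\big(\nabla^2U+\zeta(q)|\nabla U|^2\big)=0,\qquad
U(1,h)=\ln\int e^{\sqrt tX(x)+h\cdot x}\sigma(dx).
\end{equation}
Here $\nabla^2$ is the Laplacian in $h$. The interpolating functional and its minimum are
\begin{equation}\label{G}
G(t,\zeta)=\frac1N\E\,U(0,0)-\frac\eta2\int_0^1q\,k(q)\zeta(q)\,dq-\frac\eta4,\qquad G(t)=\min_\zeta G(t,\zeta).
\end{equation}
At $t=1$ this is the free energy of the truncated field, so $|G(1)-\varphi_N^S|\le\delta_n/2$. At the other end, Appendix B shows that
\begin{equation}\label{G0}
G(0)\ge P-\frac{\Lambda+1}N .
\end{equation}

To describe the derivatives of $G$, let $B$ be a Brownian motion in $\mathbb R^N$ and let
\[
dZ_q=\eta k(q)\zeta(q)\nabla U(q,Z_q)\,dq+\sqrt{\eta k(q)}\,dB_q,\qquad Z_0=0 .
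\]
Given $J$ and $Z$, draw $x$ from the Gibbs measure proportional to $\exp(\sqrt tX(x)+Z_1\cdot x)\,\sigma(dx)$. Let $\mathcal F_q$ be generated by $J$ and the path up to time $q$. Denote by $m_q$ and $W_q$ the conditional mean and covariance of $x$ given $\mathcal F_q$, and by $K_q$ the Hessian of $U$ in $h$ at $(q,Z_q)$. A \emph{replica branching at $q$} is a copy $(Z',x')$ of $(Z,x)$ that is conditionally independent given $\mathcal F_q$. We write $\rho_q$ for the resulting value of $\rho$, and put $p(q)=\E|m_q|^2/N=1-\E\rho_q$. Appendix A derives the relations
\begin{gather}
K_q\succeq\zeta(q)W_q,\qquad p'(q)=\frac{\eta k(q)}N\,\E\Tr K_q^2,\label{KW}\\
\delta G=\frac\eta2\int_0^1k(q)\,[p(q)-q]\,\delta\zeta(q)\,dq,\label{dzeta}\\
\partial_tG=\frac12\int\Big\{\E D_n(\rho_q)-\tilde\Psi(1-q)+\tilde\Psi'(1-q)[p(q)-q]\Big\}\,\zeta(dq).\label{dt}
\end{gather}

Now fix $0<t<1$ and let $\zeta$ be a minimiser. By Eq.(\ref{dzeta}), every point of its support minimises
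\[
\Gamma(q)=\int_q^1k(q')[p(q')-q']\,dq'
\]
over $[0,1]$. The point $q=1$ is excluded, because $p(1)<1$. At an interior minimum $p(q)=q$. The same holds at a minimum at $q=0$, because $p(0)\ge0$. In both cases $p'(q)\le1$, for otherwise $\Gamma$ would decrease to the right of $q$. Hence
\begin{equation}\label{stab}
\E\rho_q=1-q,\qquad \E\Tr K_q^2\le\frac N\eta\,\bar\lambda(1-q)^2\qquad\mbox{on the support of }\zeta .
\end{equation}

We label the support by the quantiles $q(u)=\inf\{q:\zeta(q)\ge u\}$, $0<u<1$. From now on a subscript $u$ or $w$ stands for $q(u)$ or $q(w)$. The mean distance $r(u)=1-q(u)=\E\rho_u$ is non-increasing in $u$. Using $D_n\ge\Psi-\delta_n$ and $\tilde\Psi\le\Psi$ in Eq.(\ref{dt}), we find
\begin{equation}\label{rem}
\partial_tG\ge-\frac{\delta_n}2-\frac12\int_{r_0}^1\frac{ds}{\lambda(s)^2}\int_0^1\Delta_u(s)\,du,\qquad
\Delta_u(s)=\min(s,r(u))-\E\min(s,\rho_u).
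\end{equation}
Apart from the truncation error, the covariance of the potential no longer appears on the right.

\subsection{Fluctuations of the distance between replicas, one scale at a time.}

The central estimate is
\begin{equation}\label{key}
\int_0^1\Delta_u(s)\,du\le\frac{C\ln N}{\sqrt{N\eta}}\;\lambda(s)\qquad\mbox{for every } s\in[r_0,1].
\end{equation}
To prove it, put
\[
y_u=x-m_u,\qquad L_u=\frac{|y_u|^2}N,\qquad \omega(u)=\frac{\bar\lambda(r(u))}{\sqrt{N\eta}} ,
\]
so that $\E L_u=r(u)$. Since $\zeta(q(u))\ge u$, Eqs.(\ref{KW}) and (\ref{stab}) give
\begin{equation}\label{thermal}
\big(\E\Tr W_u^2\big)^{1/2}\le\frac{N\omega(u)}u,\qquad r(u)=\frac{\E\Tr W_u}N\le\frac{\sqrt N\,\omega(u)}u .
\end{equation}
Combining Eq.(\ref{stab}) with Eq.(\ref{BLapp}) of Appendix A gives
\begin{equation}\label{BL}
\Var\int\chi(w)L_w\,dw\le4\int\chi(w)^2\,\frac{\omega(w)^2}w\,dw
\end{equation}
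for bounded deterministic $\chi$ supported away from $0$. We also use the elementary inequality
\begin{equation}\label{elem}
|y+d|^2\ge|y|^2-(y\cdot e)^2,\qquad e=d/|d|\quad(e=0\mbox{ if }d=0).
\end{equation}

Fix $s$, and set $\omega=\lambda(s)/\sqrt{N\eta}$. Let $v\in[0,1]$ be such that $r(u)\ge s$ for $u<v$ and $r(u)<s$ for $u>v$. The monotonicity of $\bar\lambda(r)$ and of $\lambda(r)/r$ gives
\begin{equation}\label{mono}
\frac s{r(u)}\,\omega(u)\le\omega\quad(u<v),\qquad\qquad\omega(u)\le\omega\quad(u>v).
\end{equation}
These inequalities hold however rapidly $r(u)$ varies, and this is what makes the estimate uniform.

\medskip\noindent{\it Levels $u<v$.} Here $\Delta_u=\E(s-\rho_u)_+$. Take a replica branching at $u$, mark its variables by primes, and let $u<w<v$. Then $x-x'=(y_w-y_w')+(m_w-m_w')$. Eq.(\ref{elem}) with $d=m_w-m_w'$ yields
\[
\rho_u\ge\frac{L_w+L_w'}2-n_w,\qquad n_w=\frac{2|y_w\cdot y_w'|+[(y_w-y_w')\cdot e]^2}{2N}.
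\]
Given $J$ and both paths up to level $w$, the vector $e$ is fixed, and $y_w,y_w'$ are independent and centred with covariances $W_w,W_w'$. Therefore
\[
\E|y_w\cdot y_w'|\le(\E\Tr W_wW_w')^{1/2},\qquad \E[(y_w-y_w')\cdot e]^2\le2\,\E\|W_w\| ,
\]
and Eq.(\ref{thermal}) gives $\E n_w\le2\omega(w)/w$. Multiply the lower bound on $\rho_u$ by $s/r(w)\le1$, and average over $w\in(u,v)$. Since $\rho_u\ge0$, we obtain
\[
\rho_u\ge\frac{A+A'}2-\bar n,\qquad A=\frac1{v-u}\int_u^v\frac s{r(w)}L_w\,dw ,
\]
with $\bar n\ge0$. Here $\E A=s$. By Eqs.(\ref{BL}) and (\ref{mono}), $\Var A\le4\omega^2/[u(v-u)]$ and $\E\bar n\le2\omega/u$. Thus
\begin{equation}\label{below}
\Delta_u\le\frac{2\omega}{\sqrt{u(v-u)}}+\frac{2\omega}u\qquad(u<v).
\end{equation}

\medskip\noindent{\it Levels $u>v$.} Since $\E\rho_u=r(u)<s$, we now have $\Delta_u=\E(\rho_u-s)_+$. The identity $\rho_u=\frac12(L_u+L_u')-y_u\cdot y_u'/N$ and Eq.(\ref{thermal}) give
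\[
\Delta_u\le\E(L_u-s)_++\omega/u .
\]
For $w<u$ we have $y_w=y_u+d$, where $d=m_u-m_w$ is $\mathcal F_u$-measurable. By Eq.(\ref{elem}), $L_u\le L_w+(y_u\cdot e)^2/N$, and the last term has mean at most $\omega/u$. Average over $w\in(w_0,u)$, where $w_0=\max(v,u/2)$, and let $A$ now denote the plain average of $L_w$ over this interval. Then $\E A\le s$ and $\Var A\le4\omega^2/[w_0(u-w_0)]$. Hence
\begin{equation}\label{above}
\Delta_u\le\frac{2\omega}{\sqrt{v(u-v)}}\,\mathbf 1_{\{u<2v\}}+\frac{6\omega}u\qquad(u>v).
\end{equation}

\medskip\noindent{\it The two ends.} The first terms in Eqs.(\ref{below}) and (\ref{above}) have total integral at most $(2\pi+4)\omega$. The terms in $1/u$ need cutoffs, which we take to be $u_0=\omega/s$ and $u_1=2Nu_0$. Between the cutoffs they contribute at most $6\omega\ln(2N)$. For $u<u_0$ we use $\Delta_u\le s$, which contributes at most $\omega$.

It remains to treat $u>u_1$, if there are such levels. Eqs.(\ref{thermal}) and (\ref{mono}) imply $v\le\sqrt Nu_0$, so $u>2v$ and $w_0=u/2$. Let $\bar y$ be the average of $y_w$ over $(u/2,u)$. Then $|\bar y|^2\le NA$ and $y_u=\bar y-\E[\bar y\,|\,\mathcal F_u]$. The triangle inequality for fourth moments gives $\E L_u^2\le16\,\E A^2$. Furthermore,
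\[
\E A\le r(u/2)\le\frac{2\sqrt N\omega}u,\qquad\Var A\le\frac{16\omega^2}{u^2}.
\]
Since $\rho_u\le L_u+L_u'$, it follows that
\[
\Delta_u\le\frac{\E\rho_u^2}{4s}\le\frac{\E L_u^2}s\le\frac{CN\omega^2}{su^2}.
\]
The integral of this bound over $u>u_1$ is at most $C\omega$. This proves Eq.(\ref{key}).

\subsection{Integration of the error, and the case of weak disorder.}

By Eq.(\ref{dt}), the derivatives $\partial_tG(t,\zeta)$ are bounded uniformly in $t$ and $\zeta$. So $G(t)$ is Lipschitz, and at every point of differentiability $G'(t)$ equals $\partial_tG$ at a minimiser. Eqs.(\ref{rem}) and (\ref{key}) give
\[
G'(t)\ge-\frac{\delta_n}2-\frac{C\Lambda\ln N}{\sqrt{N(1-t)}} .
\]
We integrate over $t$, use Eq.(\ref{G0}) and $\Lambda\le2P$, and let $n\to\infty$. The result is
\begin{equation}\label{almost}
\varphi_N^S\ge(1-\varepsilon_N)P-\frac1N .
\end{equation}
If $D(1)\ge N^{-1/2}$, then $1/N\le4P/\sqrt N$ by Eq.(\ref{dual}), and Eq.(\ref{sphere}) follows.

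Suppose instead that $D(1)<N^{-1/2}$. Let $\langle\cdot\rangle_t$ refer to the untruncated field multiplied by $\sqrt t$. Eqs.(\ref{comp}) and (\ref{series}) give
\[
\varphi_N^S=\frac12\int_0^1\Big[D(1)-\sum_pc_p\,\E\langle Q^p\rangle_t\Big]dt ,
\]
and each $\langle Q^p\rangle_t$ is non-negative. Let $\mathcal S$ be the relative entropy of the Gibbs measure with respect to $\sigma$. Gaussian integration by parts and $\E\ln\int e^{-\sqrt tV}d\sigma\ge0$ give $\E\mathcal S\le tN\,\E\langle D(\rho)\rangle_t\le ND(1)$. We apply the entropy inequality to the standard bounds
\[
\int e^{h\cdot x}\sigma(dx)\le e^{|h|^2/2},\qquad\int e^{NQ^2/4}\sigma(dx)\le\sqrt2 .
\]
It yields $\langle Q\rangle_t=|\langle x\rangle_t|^2/N\le2\mathcal S/N$ and $\langle Q^2\rangle_t\le(4\mathcal S+2)/N$. Hence $\E\langle Q^p\rangle_t\le4D(1)+2/N$ for all $p\ge1$, and $\varphi_N^S\ge\frac12D(1)(1-6N^{-1/2})$. A point mass at $r=1$ in Eq.(\ref{P}) gives $P\le\frac12D(1)$. So Eq.(\ref{sphere}) holds in this case too.

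\section{Free energy of the particle in the box.}

We restore $\beta$ and $q_d$. It is enough to treat $R<\infty$, since the case $R=\infty$ follows by monotone convergence. After rescaling $\alpha$ to $(0,1]$, Eq.(\ref{P}) expresses $P(q_d)$ as an infimum of concave increasing functions of $q_d$. Thus $P$ is concave and non-decreasing, with $0\le P(q_d)\le\frac12\beta^2D(q_d)$. The supremum in Eq.(\ref{Pi}) is attained at some $q_*\ge\min(q_T,R^2)$.

\subsection{The upper bound.}

We use superadditivity in the dimension, as in \cite{GT,Kli}. Let $n=lN$, and let $V_n$ be the field on $\mathbb R^n=(\mathbb R^N)^l$ with the same $D$. Since $D$ is concave, its increments dominate those of a sum of $l$ independent copies of $V$, one on each factor. By Eq.(\ref{comp}),
\[
\varphi_N\le\frac1n\,\E\ln\int e^{-\beta V_n}\,d\gamma^{\otimes l}.
\]
Split the domain into finitely many shells $(j-1)\tau<|x|^2/n\le j\tau\le R^2$. Conditioning a Gaussian measure on the box decreases the mean of any increasing function of $|x|$. Chernoff's bound therefore shows that the $j$th shell has $\gamma^{\otimes l}$-measure at most $e^{-nI((j-1)\tau)}$.

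Project this shell radially onto its outer sphere. The projection decreases $|x-y|^2/2n$ by at most $\tau$. As $D$ is subadditive, Eq.(\ref{comp}) bounds the loss of free energy per dimension by $\frac12\beta^2D(\tau)$. Averaging the projected measure over rotations can only increase the mean free energy, by concavity of the logarithm. So the shell, with its normalised measure, contributes at most $\varphi_n^S(j\tau)+\frac12\beta^2D(\tau)$.

The logarithm of the partition function of each shell has variance $O(n)$, by the Gaussian Poincar\'e inequality. Letting $l\to\infty$ and using Eq.(\ref{limit}), we get
\[
\varphi_N\le\max_j\,[P(j\tau)-I((j-1)\tau)]+\tfrac12\beta^2D(\tau).
\]
The limit $\tau\to0$ gives $\varphi_N\le\Pi$.

\subsection{The lower bound.}

We first show that the two terms in $\Pi=P(q_*)-I(q_*)$ cannot nearly cancel:
\begin{equation}\label{nocancel}
P(q_*)\le2\Pi .
\end{equation}
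Only the case $q_*>q_T$ needs proof. Let $\alpha$ be a minimiser at radius $q$, and put $w=q/\lambda(q)\ge1$ and $z=2qP'(q+)\ge0$. We can use $\alpha$ as a trial measure at a slightly larger radius, either dilated or unchanged. The two choices give, respectively,
\[
z\le\beta^2\int D\,d\alpha,\qquad z\le w-1 .
\]
Also $\lambda(s)\le\min(s,\lambda(q))$, so the second integral in Eq.(\ref{P}) is at least $w-1-\ln w$. Therefore $P(q)\ge z-\ln(1+z)$. For $q<q_*$, concavity and the maximality of $q_*$ give $P'(q+)\ge I'(q_*)=\frac12(1/q_T-1/q_*)$. Letting $q\uparrow q_*$, we find $P(q_*)\ge2I(q_*)$, which is Eq.(\ref{nocancel}).

Next choose a radial trial measure $\gamma_*$. If $q_T\ge R^2$, then $q_*=R^2$ and we take $\gamma_*=\gamma$. Otherwise let $\gamma_*$ be the centred Gaussian measure of variance $q_*$ per coordinate, conditioned on the box. We claim that its relative entropy with respect to $\gamma$ is at most $NI(q_*)$. Indeed, up to a constant,
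\[
\ln\int_{|x|^2\le NR^2}e^{-\theta|x|^2/2}dx=-\frac N2\ln\theta+\ln\mathbb P(\chi_N^2\le\theta NR^2).
\]
The relative entropy is the excess of this function at $\theta=1/q_T$ over its tangent at $\theta=1/q_*$. The first term contributes $NI(q_*)$. The second term is concave, because the $\chi_N^2$ density is log-concave, so its contribution is non-positive.

Write $q=|x|^2/N$. The Gibbs variational principle for the radial variable, together with Eq.(\ref{sphere}) and the concavity of $P$, gives
\[
\varphi_N\ge\int\varphi_N^S(q)\,d\gamma_*-I(q_*)\ge(1-\varepsilon_N)P(q_*)\int\min(1,q/q_*)\,d\gamma_*-I(q_*).
\]
Since $q_*\le R^2$, the box has probability at least $\frac12$ under the Gaussian measure of variance $q_*$. Hence
\[
\int(1-q/q_*)_+\,d\gamma_*\le2\,\E|1-\chi_N^2/N|\le2\sqrt{2/N}.
\]
This also holds for $q_T\ge R^2$, where the radius is stochastically larger than for variance $R^2$. We conclude that $\varphi_N\ge\Pi-\varepsilon_NP(q_*)$. With Eq.(\ref{nocancel}), this completes the proof of Eq.(\ref{main}).

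\section{Zero temperature, and potentials defined in a single dimension.}

\subsection{The expected maximum over a ball.}

Take $\mu=0$, and let $M_N$ be the essential supremum of $V$ over the box. For a continuous field this is its maximum. Then
\begin{equation}\label{max}
(1-\varepsilon_N)NP_0\le\E M_N\le NP_0,
\end{equation}
where
\begin{equation}\label{P0}
P_0=\inf_\ell\ \frac12\left[D'(R^2)\ell(R^2)+\int_0^{R^2}\Big(-D''(s)\ell(s)+\frac1{\ell(s)}\Big)ds\right]
\end{equation}
and $\ell$ runs over positive concave non-decreasing functions on $(0,R^2]$. For smooth $D$, Eq.(\ref{P0}) is the ground state functional of \cite{ChenSen,JT0}.

To obtain Eq.(\ref{max}), note that $NT\varphi_N\uparrow\E M_N$ as $T\downarrow0$, and that $\Pi=P(R^2)$. It remains to check that $TP(R^2)\to P_0$. Put $\ell=\beta\lambda$ and integrate by parts. Then $TP(R^2)$ is given by Eq.(\ref{P0}) with $1/\ell$ replaced by $1/\ell-T/s$, and with $\ell$ required to equal $\beta s$ near $0$.

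If $\ell$ gives a finite value in Eq.(\ref{P0}), then $\ell(s)/s\to\infty$ as $s\to0$. So $\min(\ell(s),\beta s)$ is an allowed trial function, and $TP(R^2)\le P_0$. Conversely, the terms linear in $\ell$ are at least $\ell(R^2)D(R^2)/2R^2$. If $TP(R^2)$ stays bounded along a sequence $T\to0$, the minimisers are therefore bounded and have a pointwise convergent subsequence. Fatou's lemma gives $P_0\le\liminf TP(R^2)$.

The minimiser is explicit when $\ell_*=(-D'')^{-1/2}$ is concave, which is the criterion of \cite{FS} for full replica symmetry breaking. Suppose that $\bar r\in(0,R^2)$ solves $D'(\bar r)=(R^2-\bar r)/\ell_*(\bar r)^2$. Then
\begin{equation}\label{frsb}
P_0=\int_0^{\bar r}\frac{ds}{\ell_*(s)}+\frac{R^2-\bar r}{\ell_*(\bar r)} .
\end{equation}
This value is attained by $\ell(s)=\ell_*(\min(s,\bar r))$. To see that it is minimal, use $-D''\ell+1/\ell\ge2/\ell_*$ below $\bar r$. Above $\bar r$, use $1/\ell\ge2/\ell_*(\bar r)-\ell/\ell_*(\bar r)^2$ and $\ell\le\ell(R^2)$.

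For logarithmic correlations with $R>a$, Eq.(\ref{frsb}) gives $P_0=g[1+\ln\frac12(1+R^2/a^2)]$. This is the value found in \cite{FS}, and Eq.(\ref{max}) bounds its relative error independently of $R/a$. For $D=g^2r^H$ we find $\bar r=R^2(1-H)/(2-H)$. In particular, the fractional Brownian field with $\E[B_H(x)-B_H(y)]^2=|x-y|^{2H}$ corresponds to $g^2=(2N)^{H-1}$, and the unit ball to $R^2=1/N$. Hence
\begin{equation}\label{fbm}
1-\varepsilon_N\le\frac{\E\max_{|x|\le1}B_H(x)}{c_H\sqrt N}\le1,\qquad
c_H=\frac{(2-H)^{1-H/2}}{\sqrt H\,[2(1-H)]^{(1-H)/2}},
\end{equation}
uniformly over $0<H<1$.

\subsection{General fields with isotropic increments.}

In a given dimension there are more fields than those in Eq.(\ref{adm}). Every centred, mean-square continuous Gaussian field with isotropic increments on $\mathbb R^N$ satisfies Eq.(\ref{D}) with \cite{Yaglom}
\[
D(r)=cr+\int_0^\infty\big[1-\E\cos(\sqrt{2zr}\,Y)\big]\,\nu(dz).
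\]
Here $Y$ is one coordinate of a point drawn from $\sigma$, and $c,\nu$ are as before. This $D$ need not be monotone. Let $\hat D$ be the admissible function with the same $c$ and $\nu$. For large $N$,
\begin{equation}\label{cos}
\big|\E\cos(\tau Y)-e^{-\tau^2/2}\big|\le\frac CN\,\big(1-e^{-\tau^2/2}\big)\qquad\mbox{for all }\tau\ge0.
\end{equation}
For $\tau\ge1$ this holds because $Y$ is within $C/N$ of a standard Gaussian variable in total variation \cite{DF}. For $\tau\le1$ we expand the cosine. The ratio $\E Y^{2j}/(2j-1)!!=\prod_{i<j}N/(N+2i)$ lies between $1-j(j-1)/N$ and $1$, so the left side is at most $\tau^4e^{\tau^2/2}/4N$.

It follows that $\theta\hat D\le D\le\hat D/\theta$ with $\theta=1-C/N$. Both $\varphi_N$ and $\Pi$ are monotone in the structure function. Moreover, multiplying an admissible function by $\theta^2$ decreases $P$ by at most the factor $\theta^2$. By Eq.(\ref{nocancel}), it decreases $\Pi$ by at most the factor $2\theta^2-1$. Applying Eq.(\ref{main}) to $\theta\hat D$ and $\hat D/\theta$, we obtain
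\begin{equation}\label{general}
|\varphi_N/\Pi-1|\le\varepsilon_N
\end{equation}
for \emph{every} such non-constant field, once $N$ exceeds an absolute constant. Here $\Pi$ is computed from Eqs.(\ref{P}) and (\ref{Pi}) with the true function $D$. Likewise, $\E M_N=(1+O(\varepsilon_N))NP_0$, with $P_0$ computed from $\hat D$.

\appendix
\section{Appendix: The Parisi equation in $N$ dimensions.}

The arguments of this appendix adapt those of \cite{AL} to the sphere.

\subsection{General relations.}

If $\zeta$ has finitely many atoms, Eq.(\ref{PDE}) is solved by the Cole--Hopf recursion. H\"older's inequality then shows that $U$ is jointly convex in $(h,J)$. The derivatives of the terminal condition in $(h,J)$ are cumulants of a bounded vector. By the usual regularity theory \cite{AC,AL}, the derivatives of $U$ of each positive order are bounded uniformly in $\zeta$. Together with $U$, they are Lipschitz in $\zeta$ for the $L^1$ distance between distribution functions. This extends $U$ to all $\zeta$ and makes $G$ continuous. The constants in these statements depend on $N$, $n$ and $D$, but do not enter our estimates.

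Differentiating Eq.(\ref{PDE}) and applying It\^o's formula shows that $\nabla U(q,Z_q)$ and $\nabla_JU(q,Z_q)$ are martingales. By their terminal values, they equal $m_q$ and $\sqrt t\,\E[\Phi(x)|\mathcal F_q]$. The same calculation gives $dm_q=\sqrt{\eta k}\,K_q\,dB_q$, and shows that $K_q$ has drift $-\eta k\zeta K_q^2$. As $K_1=W_1$,
\begin{equation}\label{WKapp}
W_q=\E\Big[W_1+\int_q^1\eta kK^2\,dq'\,\Big|\,\mathcal F_q\Big],\qquad
K_q=\E\Big[W_1+\int_q^1\eta k\zeta K^2\,dq'\,\Big|\,\mathcal F_q\Big].
\end{equation}
These identities imply Eq.(\ref{KW}). Taking the trace of the second and integrating by parts gives
\begin{equation}\label{trace}
\frac1N\E\big[\Tr K_q+\zeta(q)|m_q|^2\big]=1-\int_{(q,1]}p\,d\zeta .
\end{equation}

Consider the reference law under which $J$ is standard Gaussian, $Z$ has no drift, $x$ has law $\sigma$, and the three are independent. By Girsanov's theorem, the law of $Z$ has relative density $\exp\int\zeta(q)\,dU(q,Z_q)$. Integrating by parts, we find that $(J,Z,x)$ has relative density
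\begin{equation}\label{density}
\exp\Big(\sqrt t\,J\cdot\Phi(x)+Z_1\cdot x-\int U(q,Z_q)\,\zeta(dq)\Big).
\end{equation}

The derivative of $U$ with respect to a parameter solves the linear backward equation of the process $Z$, with a source term. For a variation of $\zeta$ the source is $\frac12\eta k|\nabla U|^2\delta\zeta$, which gives Eq.(\ref{dzeta}). For a variation of $\eta$ at fixed terminal condition it is $\frac12k(\nabla^2U+\zeta|\nabla U|^2)$. Using Eq.(\ref{trace}), we obtain
\begin{align*}
\partial_\eta G&=\frac12\int\Big[\int_0^1k\,dq'-p(q)\int_0^qk\,dq'-\int_q^1q'k\,dq'\Big]\zeta(dq)-\frac14\\
&=\frac12\int\Big\{\tilde\Psi(1-q)-\tilde\Psi'(1-q)[p(q)-q]\Big\}\zeta(dq).
\end{align*}
Finally, the dependence of the terminal condition on $t$ contributes $\E X(x)/(2N\sqrt t)$. Gaussian integration by parts in Eq.(\ref{density}) gives
\[
\E X(x)=\sqrt t\int\E\big[|\Phi(x)|^2-|\E[\Phi(x)|\mathcal F_q]|^2\big]\zeta(dq)=N\sqrt t\int\E D_n(\rho_q)\,\zeta(dq).
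\]
Since $\eta=1-t$, the last two displays prove Eq.(\ref{dt}).

\subsection{Variance of averages over levels.}

For any $\zeta$, and any bounded $\chi$ supported away from $0$, we claim that
\begin{equation}\label{BLapp}
\Var\int\chi(u)L_u\,du\le\frac4{N^2}\int\frac{\chi(u)^2}u\,\E\Tr K_u^2\,du .
\end{equation}
Under weak convergence of $\zeta$ the quantiles converge almost everywhere. By the regularity stated above, both sides then converge. So we may assume that $\zeta$ has atoms $q_j$ with masses $a_j$, finite in number. The random variable on the left is then $F=N^{-1}\sum_ja_j\chi_j|y_j|^2$, where $\chi_j$ is the mean of $\chi$ over the $j$th quantile interval.

Condition on $x$. Let $z$ consist of $J$ and the normalised increments of $Z$ between the times $0,q_1,q_2,\ldots,1$. By Eq.(\ref{density}), $z$ has density $e^{-\mathcal V}$, with
\[
\mathcal V(z)=\tfrac12|z|^2+\sum_ja_jU_j(z)+\mbox{an affine function},\qquad U_j(z)=U(q_j,Z_{q_j}).
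\]
Each $U_j$ is convex. Apply the Cauchy--Schwarz inequality to the joint Hessian of $U$ in $(h,J)$. For any direction $e$ in the space of $z$, it gives
\[
|y_j\cdot\partial_em_j|\le(\partial_e^2U_j)^{1/2}\,(y_j\cdot K_jy_j)^{1/2}.
\]
A second application, to the sum over $j$, yields
\[
(\partial_eF)^2\le\frac4{N^2}\,\partial_e^2\mathcal V\;\sum_ja_j\chi_j^2\;y_j\cdot K_jy_j .
\]
The Brascamp--Lieb inequality \cite{BL} states that $\Var F\le\E[\nabla F\cdot(\operatorname{Hess}\mathcal V)^{-1}\nabla F]$ for a strictly log-concave density. Hence
\[
\Var(F|x)\le\frac4{N^2}\sum_ja_j\chi_j^2\,\E[y_j\cdot K_jy_j\,|\,x].
\]
The joint law of the field, the path and $x$ is invariant under simultaneous rotations, and so is $F$. Therefore $\E[F|x]$ is constant, and $\Var F=\E\Var(F|x)$. For $u$ in the $j$th quantile interval, Eq.(\ref{KW}) gives $\E\,y_j\cdot K_jy_j=\E\Tr K_jW_j\le u^{-1}\E\Tr K_j^2$. Bounding $\chi_j^2$ by the mean of $\chi^2$ proves Eq.(\ref{BLapp}).

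\section{Appendix: The interpolating functional without the random potential.}

We prove Eq.(\ref{G0}). At $t=0$ the terminal condition satisfies
\begin{equation}\label{entropy}
U(1,h)\ge h\cdot M+\frac N2\ln\Big(1-\frac{|M|^2}N\Big)\qquad\mbox{for }|M|^2<N .
\end{equation}
This follows from a known bound on ratios of Bessel functions \cite{Amos}, and can be checked as follows. Regard $U(1,h)$ as a function of $z=\sqrt N|h|$. Its derivative $y(z)$ obeys $y'=1-y^2-(N-1)y/z$. The maximum over $M$ of the right side of Eq.(\ref{entropy}) has derivative $b(z)$, where $1-b^2=Nb/z$. The ratio $b/z$ is decreasing. So wherever $0\le y<b$, we have $y'>b/z\ge b'$. As $y(0)=b(0)=0$, it follows that $y\ge b$, and integration gives Eq.(\ref{entropy}).

For a bounded adapted process $M_q$, let $Y_q=\int_0^qk\zeta M\,dq'+\int_0^q\sqrt k\,dB$. It\^o's formula and the inequality $M\cdot\nabla U-\frac12|\nabla U|^2\le\frac12|M|^2$ give
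\begin{equation}\label{control}
U(0,0)\ge\E\Big[U(1,Y_1)-\frac12\int_0^1k\zeta|M_q|^2\,dq\Big].
\end{equation}
We take for $M$ a martingale whose increments are orthogonal to its position, in the spirit of Subag's construction \cite{Subag}. With $r=1-q$, set
\[
dM_q=\kappa(r)\sqrt{\frac{Nk(q)}{N-1}}\,\Big(1-\frac{M_qM_q^{\mathsf T}}{|M_q|^2}\Big)dB_q,\qquad
\kappa(r)=\begin{cases}\lambda(r),&r\ge r_0,\\ r_0^2/(2r_0-r),&r<r_0 .\end{cases}
\]
The initial point $M_0\ne0$ is deterministic, and is sent to $0$ at the end. The radius is then deterministic too: $|M_q|^2=|M_0|^2+N\tilde p(q)$, where $\tilde p(q)=\int_0^q\kappa^2k\,dq'$. Explicitly, $\tilde p=q$ for $r\ge r_0$, and $\tilde p=1-\kappa(r)\le q$ for $r\le r_0$. In particular $1-\tilde p(1)=r_0/2$.

The martingale property and It\^o's isometry give
\[
\E\,M_1\cdot Y_1=\int_0^1k\zeta|M_q|^2\,dq+N\sqrt{1-1/N}\int_0^1\kappa k\,dq .
\]
Inserting Eq.(\ref{entropy}) with $M=M_1$ into Eq.(\ref{control}), and letting $M_0\to0$, we obtain
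\[
G(0,\zeta)\ge\frac12\int_0^1k\zeta\,(\tilde p-q)\,dq+\sqrt{1-1/N}\int_0^1\kappa k\,dq+\frac12\ln\frac{r_0}2-\frac14 .
\]
Since $\zeta\le1$ and $\tilde p\le q$, the first term is at least
\[
\frac1{2r_0^2}\int_0^{r_0}[r-\kappa(r)]\,dr=\frac14-\frac12\ln2 .
\]
The integral in the second term equals $\Lambda+\ln2$. Therefore, for every $\zeta$,
\[
G(0,\zeta)\ge\Lambda-\frac12\ln\frac1{r_0}-\frac{\Lambda+\ln2}N .
\]
By Eq.(\ref{dual}), this implies Eq.(\ref{G0}).

\end{document}
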